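\documentclass[aps,pre,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ri}{\rho_{is}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title{Where the phase transitions of the ZGB model with inert sites end:
rigorous results and a line of dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Ziff--Gulari--Barshad (ZGB) model with a density
$\ri$ of randomly placed inert sites, for which a numerical map has located
possible transition points at densities as high as $0.6$. First, we prove that
a transition in the CO adsorption rate $y$ exists if and only if
$\ri<\rho_*=1-p_c\simeq0.4073$, where $p_c$ is the site percolation threshold.
Below $\rho_*$, the density of vacancies at a large time $t$ is at least $c/t$
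for some $y$. Then, we prove that the segment $\ri=\rho_*$, $y>2/3$, which is
absent from that map, is a critical line for the spreading of a single vacancy.
The survival probability, the connectedness and the time-integrated number of
vacancies are bounded above and below by the corresponding quantities of
percolation in the chemical distance. The line therefore has the exponents of
dynamical percolation, including $\beta=5/36$ and $\nu_\perp=4/3$, values that
are rigorous on the triangular lattice. Both results rest on a poisoning
estimate that holds for every arrangement of the inert sites.
\end{abstract}

\maketitle

\section{Introduction}

The oxidation of carbon monoxide on a catalyst is a standard example of a
system with irreversible phase transitions. In the model of Ziff, Gulari, and
Barshad \cite{zgb}, simulations show a surface poisoned by oxygen for
$y<0.3874$, a surface poisoned by CO for $y>0.5256$, and a reactive state in
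between. Real catalysts contain sites on which nothing adsorbs, and this leads
to the question: how many inert sites can the transitions withstand, and what
happens where they disappear?

This question has been approached by simulations and mean-field approximations.
Albano \cite{albano} simulated the model on incipient percolation clusters.
Hovi \textit{et al.} \cite{hovi}, Lorenz \textit{et al.} \cite{lorenz}, and
Hoenicke \textit{et al.} \cite{hf,haf} examined the effect of dilution on the
two transitions. In Ref.~\cite{hf}, the reactive window closes at
$\ri\simeq0.45$ in finite samples and near $0.6$ in the pair approximation.
Fernandes and da Silva \cite{fs} mapped the whole $(y,\ri)$ plane by testing how
well the early decay of the densities fits a power law. They reported candidate
transition points up to $\ri=0.6$ and related the end of the activity to the
percolation of the inert sites at $0.5927$. They also found an additional line,
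called 1A, whose nature they left open.

Rigorous poisoning results for undiluted catalytic models go back to Grannan and
Swindle \cite{gs}; see also Refs.~\cite{ds,ss}. We borrow from this literature
the use of spatially weighted particle counts. The threshold $2/3$ that appears
below is the classical one, and we make no claim of novelty for the poisoning of
the undiluted lattice as such. For the diluted contact process, Lee and Vojta
\cite{lv} argued that the transition across the percolation threshold has the
static exponents of percolation and logarithmically slow dynamics (see also
Ref.~\cite{dsh}). The role of the chemical distance for reaction fronts on
percolation clusters was studied in Ref.~\cite{bcvv}. We know of no published
theorem on the phase diagram of the ZGB model with inert sites.

In this paper, we determine exactly the density at which the transitions end.
It is well known that finite clusters cannot stay active. The substantial part
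is the converse: a transition persists at \emph{every} density below
$\rho_*=1-p_c$, however tenuous the infinite cluster may be. We also establish a
critical line of the model and identify its universality class as dynamical
percolation \cite{grassberger}. The difficulty in both cases is that the model
has no known monotonicity, so the diluted surface cannot be compared with the
pure one. We overcome it by proving that the favored species invades any cluster
at a positive speed, with constants that do not depend on the cluster.

The model is defined in Sec.~\ref{sec:model}, and the invasion estimate is
derived in Sec.~\ref{sec:method}. The theorems are stated and proved in
Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} summarizes them and lists
what remains open.

\section{The model}
\label{sec:model}

The surface is the infinite square lattice. We write $q=4$ for its coordination
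number, because all the proofs except that of Theorem~\ref{th:end} also apply
without change to the triangular lattice, where $q=6$. Each site is permanently
inert with probability $\ri$, independently of the others. The remaining sites
are called active, and each of them is vacant (V) or holds O or CO.

Every active site $x$ has an independent Poisson clock of rate one, so that the
unit of time is one Monte Carlo step. When the clock rings, with probability $y$
a CO molecule attempts to adsorb on $x$. Otherwise, an O$_2$ molecule attempts
to adsorb on $x$ and on one of its $q$ lattice neighbors, chosen uniformly. The
attempt succeeds if the sites involved are active and vacant, and we then call
it an \emph{event at $x$}. Each new particle, in turn, reacts with a randomly
chosen neighbor of the other species if there is one, and the reaction vacates
both sites. Thus CO arrives at rate $y$ on each vacancy, and O$_2$ arrives at
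rate
\begin{equation}
\kappa=2(1-y)/q
\end{equation}
on each edge with two vacant ends. We always take $0<y<1$.

An O atom and a CO molecule are never adjacent. Hence \emph{a connected set of
active sites without vacancies holds a single species}. On a finite cluster, CO
adsorptions alone lead from any state to a state without vacancies. A finite
cluster therefore ends, with probability one, filled with O or filled with CO.

We use the two initial conditions of Ref.~\cite{fs}. In the \emph{empty start},
all active sites are vacant, and $\rho_{\rm V}(t)$, $\rho_{\rm O}(t)$, and
$\rho_{\rm CO}(t)$ denote the densities per lattice site, averaged over the
dynamics and the inert sites. In the \emph{seed start}, all active sites hold O,
except the origin, which is vacant if it is active.

Let $d(x,u)$ be the chemical distance, that is, the length of the shortest
active path from $x$ to $u$, and let $\Lambda_r(x)=\{u:d(x,u)\le r\}$. Since $d$
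is at least the lattice distance, for every $\varepsilon>0$ there is a finite
$K(\varepsilon)$ such that
\begin{equation}
\sum_u e^{-\varepsilon d(x,u)}\le K(\varepsilon)
\label{eq:K}
\end{equation}
for every $x$ and every arrangement of the inert sites.

We also need the usual bound on the speed of propagation. There are constants
$v_{\max}$ and $C$, independent of $y$ and $\ri$, such that for
$r\ge v_{\max}t$ each of the following statements fails with probability at most
$Ce^{-r}$:
\begin{enumerate}
\item[(F1)] the state of a given site at time $t$ is determined by the inert
sites and the attempts within lattice distance $r$;
\item[(F2)] in the seed start, no site at chemical distance at least $r$ from
the origin has changed by time $t$.
\end{enumerate}
Indeed, an event reads and changes only sites within distance two. A failure
thus requires a chain of $m\ge r/4-1$ rings at increasing times, each within
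distance four of the previous one. The mean number of such chains is at most
$(Ct)^m/m!$.

\section{Energy functions and the restart method}
\label{sec:method}

In this section, $y$ belongs to
\begin{equation}
Y=\Big(0,\frac1{q+1}\Big)\cup\Big(\frac23,1\Big),
\end{equation}
which is $(0,1/5)\cup(2/3,1)$ on the square lattice. We denote by A the favored
species (O in the first interval and CO in the second) and by B the other one.
Different clusters evolve independently, so we fix one cluster $\Cl$, finite or
infinite. All constants may depend on $y$ and on the lattice, but \emph{not on
$\Cl$}. The values of $c,C>0$ may change from line to line.

We give each site an energy $h_x$, equal to $0$ if it holds A and to $1$ if it
holds B. For $y>2/3$, every vacancy has energy $1/2$.

For $y<1/(q+1)$, we group some of the vacancies into disjoint \emph{pairs} of
neighbors and call the others \emph{singles}. A paired vacancy has energy $1/2$
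and a single has energy $a$, where $a>1$ is so close to $1$ that
\begin{equation}
a-1\le\frac1{4(q-1)},\qquad 2ya-\kappa+2(q-1)\kappa(a-1)<0 .
\label{eq:a}
\end{equation}
Such a choice is possible because $y<1/(q+1)$ is equivalent to $2y<\kappa$. The
pairs do not affect the dynamics, and they are updated as in
Table~\ref{tab:marks}. In the empty start we begin with a maximal collection of
pairs. In both regimes, a site that does not hold A has $1/2\le h_x\le2$.

\begin{table}[ht]
\caption{Update of the pairs and change of the total energy. In the O$_2$ rows
the two atoms are first put down. If an atom then reacts, the two vacated sites
become a pair, which leaves the energy unchanged because $0+1=\frac12+\frac12$.}
\label{tab:marks}
\begin{tabular}{|l|l|c|}
\hline\hline
Event & Update & Change\\ \hline
CO stays on a single & none & $1-a$\\
CO lands on a single and reacts & it is paired with the vacated site & $1-a$\\
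CO stays on a paired site & its partner becomes a single & $a$\\
CO lands on a paired site and reacts & the vacated site is a single & $a$\\
O$_2$ on a pair & none & $-1$\\
O$_2$ on sites of two different pairs & both partners become singles & $2(a-1)$\\
O$_2$ on a paired site and a single & the partner becomes a single & $-1$\\
O$_2$ on two singles & none & $-2a$\\
\hline\hline
\end{tabular}
\end{table}

Call a positive summable function $w$ on $\Cl$ a \emph{weight} if
$w_u\le e^{\varepsilon}w_x$ for all neighbors $x,u$. We set
\begin{equation}
H_w=\sum_xw_xh_x,\qquad N_w=\sum_{x\ \rm vacant}w_x,\qquad W=\sum_xw_x .
\end{equation}
Each event at $x$ adds $w_x$ to a counter $J_w(t)$, and $\mathcal L$ denotes the
generator of the process, including its pairs.

\begin{lemma}
\label{lem:drift}
There are $\varepsilon,c_1,\lambda,\mu>0$ such that, for every weight $w$:
\begin{enumerate}
\item[(a)] $\mathcal LH_w\le-c_1N_w$ in every configuration;
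\item[(b)] if $w\le1$, then $\exp[\lambda H_w(t)+\mu J_w(t)]$ is a
supermartingale;
\item[(c)] in the empty start with $|\Cl|\ge2$, $H_w(0)\le(1-b)W$, where
$b=1/(8q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First ignore the weights. For $y>2/3$, a CO event changes the energy by
$-1/2$ and an O$_2$ event changes it by $+1$, whether or not reactions follow.
The events at a given vacancy thus contribute at most
$-y/2+(1-y)=-(3y-2)/2<0$ to the drift.

For $y<1/(q+1)$, we charge to each single its CO events, which contribute
$y(1-a)<0$. We charge to each pair its CO events, the O$_2$ events on the pair
itself, and one half of the O$_2$ events on each edge joining it to another
pair. There are at most $2(q-1)$ such edges. By Table~\ref{tab:marks}, the total
for a pair is at most the negative number in Eq.~(\ref{eq:a}). All the remaining
events lower the energy.

Now restore the weights. The events at $x$ have total rate at most one. Each
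changes the energy of at most six sites, by at most two each, and these sites
are within distance two of $x$. So are the vacancies or pairs to which the event
is charged. Replacing the weights of the changed sites by the weight of a fixed
site of the vacancy or pair charged (or by $w_x$ for an event not charged)
therefore causes a total error of at most $C\varepsilon N_w$. Hence
$\mathcal LH_w\le-(c-C\varepsilon)N_w$, and we take $\varepsilon$ small.

(b) An event at $x$ changes $H_w$ by at most $Cw_x$. We use $e^s-1\le s+s^2$ for
$|s|\le1$, and $w_x^2\le w_x$. The drift of the exponential, divided by its
value, is then at most $[-\lambda c_1+\mu+C(\lambda+\mu)^2]N_w$. This is
nonpositive for $\mu=\lambda c_1/2$ and $\lambda$ small.

(c) For $y>2/3$ we have $H_w(0)=W/2$. In the other regime, maximality allows us
to attach every single to an adjacent pair. A pair with $m\le2(q-1)$ attached
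singles has $n=m+2\le2q$ sites, and its energy is
$1+ma\le n-\frac12\le(1-\frac1{4q})n$. The weights in such a group differ by a
factor of at most $e^{3\varepsilon}$, which gives the claim for small
$\varepsilon$.
\end{proof}

The drift in Lemma~\ref{lem:drift} is proportional to the number of vacancies
and not to the energy, since the interior of a B domain is frozen. The next
lemma removes this obstacle with a geometric observation: a B domain can be
reached from an A site only through a vacancy. Let
\begin{equation}
U_x=\sum_ue^{-\varepsilon d(x,u)}h_u,\qquad
\omega=\frac{c_1}{2K(\varepsilon)},\qquad v=\frac{\omega}{2\varepsilon}.
\end{equation}

\begin{lemma}
\label{lem:drop}
Suppose that $U_x(0)\le1/8$, and let
$\tau=\inf\{t:U_x(t)\ge\frac12e^{-\omega t/2}\}$. Then
\begin{equation}
\E\big[e^{\omega\tau/2};\,\tau<\infty\big]\le1/4 .
\label{eq:tau}
\end{equation}
If $\tau=\infty$, the ball $\Lambda_{vt}(x)$ is filled with A at time $t$, for
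every $t\ge0$.
\end{lemma}

\begin{proof}
Put $w_u=e^{-\varepsilon d(x,u)}$. Before $\tau$ we have $h_x<1/2$, so $x$ holds
A. If $u$ does not hold A, a shortest path from $x$ to $u$ contains a vacancy
$u'$, possibly $u$ itself, and $w_u=w_{u'}e^{-\varepsilon d(u',u)}$. Summing
over $u$ with the help of Eq.~(\ref{eq:K}), we obtain
\begin{equation}
U_x\le2\sum_{u'\ \rm vacant}w_{u'}\sum_ue^{-\varepsilon d(u',u)}
\le2K(\varepsilon)N_w .
\end{equation}
By Lemma~\ref{lem:drift}(a), $\mathcal LU_x\le-\omega U_x$ before $\tau$. Thus
$e^{\omega t}U_x(t)$, stopped at $\tau$, is a nonnegative supermartingale. It
starts at a value no larger than $1/8$, and at $\tau$ it is at least
$\frac12e^{\omega\tau/2}$. This proves Eq.~(\ref{eq:tau}). If $\tau=\infty$ and
$d(x,u)\le vt$, then $h_u\le e^{\omega t/2}U_x(t)<1/2$, so $u$ holds A.
\end{proof}

It remains to produce the initial droplet. We call a site \emph{viable} if it
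holds A, or if it is vacant and $y>2/3$, or if it is vacant and has a vacant
neighbor. A site that is not viable has $h_x\ge1$. A cluster with no viable site
never acquires one. For $y>2/3$ it is filled with O. In the other regime it
consists of CO and of vacancies with only CO around them, each of which is
filled at rate $y$.

\begin{lemma}
\label{lem:luck}
There is $p_0>0$ such that $\Pb(U_x(1)\le1/8)\ge p_0$ for every initial
configuration in which $x$ is viable.
\end{lemma}

\begin{proof}
Choose an integer $\ell\ge1$ with
$2e^{-\varepsilon\ell/2}K(\varepsilon/2)\le1/8$. Then $U_x\le1/8$ whenever the
connected set $\Lambda=\Lambda_\ell(x)$ is filled with A. We show that a bounded
number of events in $\Lambda$ fills it, whichever reaction partners are chosen.

For $y>2/3$, we use only CO events. They create no O, so $\Lambda$ always has a
site without O. It therefore contains a vacancy until it is filled with CO. At
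most $q+1$ events fill any given vacancy.

For $y<1/(q+1)$, we first obtain an O atom in $\Lambda$. If $x$ does not hold
one, we adsorb O$_2$ repeatedly on $x$ and a vacant neighbor. If both atoms
react, the edge is vacant again and two adjacent CO molecules have been removed.
So an atom stays after at most $q$ events. From then on, as long as $\Lambda$ is
not filled with O, it has a vacancy $u$ next to an O atom. We adsorb CO on $u$,
which removes an atom from some neighbor $u'$, and then adsorb O$_2$ on $u$ and
$u'$. The new atom on $u'$ stays, because $u'$ held O and so has no CO neighbor.
The atom on $u$ either stays or removes a CO neighbor of $u$. At most $q$ such
double moves fill $u$, and no O atom is lost.

With probability bounded below, the prescribed attempts occur in order during
one unit of time and no other clock rings in $\Lambda_{\ell+4}(x)$. Rings
farther away do not change $\Lambda_{\ell+2}(x)$, which contains all the sites
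used above.
\end{proof}

We combine the last two lemmas by a restart argument of the kind used for
oriented percolation \cite{durrett}.

\begin{proposition}
\label{prop:restart}
Fix a site $o$ and any initial configuration. There is a random time $T$, with
$\Pb(T>t)\le Ce^{-ct}$, at which one of the following holds:
\begin{enumerate}
\item[(a)] there is no viable site;
\item[(b)] a viable site $x_*$ nearest to $o$ ignites, meaning that
$\Lambda_{vs}(x_*)$ is filled with A at time $T+1+s$, for every $s\ge0$.
\end{enumerate}
If $o$ is viable initially, it ignites with $T=0$ with probability at least
$p_1=3p_0/4$.
\end{proposition}

\begin{proof}
Set $T_0=0$. If there is no viable site at time $T_j$, set $T_{j+1}=\infty$.
Otherwise, let $x$ be a viable site nearest to $o$ and wait one unit of time. If
then $U_x>1/8$, set $T_{j+1}=T_j+1$. If $U_x\le1/8$, set $T_{j+1}=T_j+1+\tau$,
where $\tau$ is the time of Lemma~\ref{lem:drop} counted from $T_j+1$. Let $T$
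be the last finite $T_j$.

Take $0<\alpha\le\omega/2$ such that $m=e^\alpha(1-3p_0/4)<1$. By the strong
Markov property and Lemmas~\ref{lem:drop} and \ref{lem:luck},
\begin{equation}
\E\big[e^{\alpha T_{j+1}};\,T_{j+1}<\infty\big]
\le m\,\E\big[e^{\alpha T_j};\,T_j<\infty\big].
\end{equation}
Hence only finitely many $T_j$ are finite, and $\E e^{\alpha T}\le1/(1-m)$. At
time $T$, (a) or (b) holds by construction. The last assertion follows because
Eq.~(\ref{eq:tau}) gives $\Pb(\tau=\infty)\ge3/4$.
\end{proof}

\section{Results}
\label{sec:results}

We can now answer three questions:
\begin{enumerate}
\item In which part of the $(y,\ri)$ plane is the surface certainly poisoned?
\item Up to which density of inert sites is there a phase transition?
\item What are the critical exponents at that density?
\end{enumerate}
The answer to the first one holds for every arrangement of the inert sites.

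\begin{theorem}
\label{th:poison}
Let $y\in Y$ and consider the empty start. There are $c,C>0$ such that, for
every arrangement of the inert sites and every active site $o$, with cluster
$\Cl$:
\begin{enumerate}
\item[(i)] the probability that $o$ is vacant at some time after $t$ is at most
$Ce^{-ct}$;
\item[(ii)] all sites of $\Cl$ end in the same species, and this species is B
with probability at most $Ce^{-c|\Cl|}$, which is zero if $\Cl$ is infinite.
\end{enumerate}
Moreover, $\rho_{\rm O}(\infty)$ and $\rho_{\rm CO}(\infty)$ are jointly real
analytic functions of $(y,\ri)$ on $Y\times[0,1]$.
\end{theorem}

\begin{proof}
An isolated site is filled with CO at rate $y$, so we assume $|\Cl|\ge2$. For
$r>0$, take the weight $w_u=\min\{1,e^{-\varepsilon[d(o,u)-r/2]}\}$. The sites
outside $\Lambda_r(o)$ have total weight at most $K(\varepsilon/2)$. By
Lemma~\ref{lem:drift}(b,c) and the maximal inequality for supermartingales,
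\begin{equation}
\Pb\big(H_w(t)\ge W-k\ \text{for some }t\big)\le e^{\lambda k-\lambda bW}.
\label{eq:max}
\end{equation}

Let $R$ be the largest distance from $o$ to the nearest viable site, over all
times at which a viable site exists. If $R>r$, then $\Cl$ extends beyond
$\Lambda_r(o)$, so that $W\ge r/2$. In addition, at some time all sites of
$\Lambda_r(o)$ have $h_u\ge1$, so that $H_w\ge W-K(\varepsilon/2)$.
Equation~(\ref{eq:max}) gives $\Pb(R>r)\le Ce^{-cr}$.

In case (b) of Proposition~\ref{prop:restart}, all sites end in A, and $o$ holds
A from time $T+1+R/v$ on. In case (a), all sites end in B, and a vacancy
remaining at $o$ is filled at rate $y$. This proves (i). Case (a) also implies
$H_w\ge W$. Applying Eq.~(\ref{eq:max}) with $k=0$ and letting $r\to\infty$, we
obtain (ii).

To prove analyticity, let $g_\Cl(y)$ be the probability that a finite cluster
ends in B. It is a sum over finite sequences of events. Each event contributes a
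factor of the form
\[
\frac{y\,n_0}{yn_1+(1-y)n_2}\qquad\text{or}\qquad
\frac{(1-y)\,n_0}{yn_1+(1-y)n_2},
\]
where $n_0,n_1,n_2\ge0$ do not depend on $y$. If $y$ is replaced by a complex
$y'$ with $|y'-y|\le s$, the modulus of each factor grows by at most $e^\mu$,
for some small $s$ independent of $\Cl$. Let $J$ be the total number of events.
Lemma~\ref{lem:drift}(b,c) with $w=1$ gives, for $|\Cl|\ge2$,
\begin{equation}
|g_\Cl(y')|\le\E\big[e^{\mu J};\,\Cl\text{ ends in B}\big]
\le e^{-\lambda b|\Cl|},
\label{eq:gC}
\end{equation}
and $g_\Cl$ is holomorphic in this disk. For an isolated site, $g_\Cl$ is
constant. By (ii),
\begin{equation}
\rho_{\rm B}(\infty)=\sum_{\Cl\ni0,\ |\Cl|<\infty}
(1-\ri)^{|\Cl|}\ri^{|\partial\Cl|}\,g_\Cl(y),
\label{eq:series}
\end{equation}
where $\partial\Cl$ is the set of inert neighbors of $\Cl$. For complex $\rho'$
with $|\rho'-\ri|\le s$, put $\tilde\rho=(\ri+s)/(1+2s)$. Then
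$|\rho'|\le(1+2s)\tilde\rho$ and $|1-\rho'|\le(1+2s)(1-\tilde\rho)$. The cluster
probabilities at density $\tilde\rho$ add up to at most one, and
$|\partial\Cl|\le q|\Cl|$. So the moduli of the terms with $|\Cl|=n\ge2$ add up
to at most $(1+2s)^{(q+1)n}e^{-\lambda bn}$. For small $s$ the series converges
uniformly in a complex neighborhood of $(y,\ri)$. Finally,
$\rho_{\rm A}(\infty)=1-\ri-\rho_{\rm B}(\infty)$.
\end{proof}

For the second question we recall three facts about site percolation on the
square lattice, whose threshold is $p_c\simeq0.5927$ \cite{nz}. Let
$\rho_*=1-p_c$, and let $P_\infty$ be the probability that the origin belongs to
an infinite active cluster.
\begin{enumerate}
\item[(P1)] For $\ri\ge\rho_*$, all active clusters are finite
\cite{russo,kesten}.
\item[(P2)] For $\ri<\rho_*$, there is exactly one infinite active cluster
\cite{bk}.
\item[(P3)] For $\ri<\rho_*$, there is $c_2>0$ such that, with probability
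tending to one, the rectangles $[0,n]^2$ and $[0,5n]\times[0,n]$ each have at
least $c_2n$ disjoint active crossings from left to right
(Ref.~\cite{kesten}, Theorem~11.1).
\end{enumerate}

We say that there is \emph{no transition} at a given $\ri$ if two conditions
hold for the empty start. First, for every $y$, almost surely every site changes
its state only finitely often. Second, $\rho_{\rm O}(\infty)$ is continuous in
$y$. A reactive phase violates the first condition, and a direct jump between
the two poisoned phases violates the second.

\begin{theorem}
\label{th:end}
On the square lattice, there is a transition if and only if
$\ri<\rho_*\simeq0.4073$. More precisely:
\begin{enumerate}
\item[(i)] For $\ri\ge\rho_*$ every site freezes, and the final coverages are
jointly continuous on $(0,1)\times[\rho_*,1]$.
\item[(ii)] For $\ri<\rho_*$ the infinite cluster is poisoned by O if $y<1/5$
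and by CO if $y>2/3$. In the interval $[1/5,2/3]$, either there is a $y$ at
which it produces CO$_2$ forever, or $\rho_{\rm O}(\infty)$ has a discontinuity
of size $P_\infty$.
\item[(iii)] For $\ri<\rho_*$ there is $c=c(\ri)>0$ such that, for all large
$t$,
\begin{equation}
\sup_{0<y<1}\rho_{\rm V}(t)\ge c/t .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The probability $f_\Cl(y)$ that a finite cluster ends in O is an absorption
probability of a finite Markov chain, and it is continuous on $(0,1)$. The
contribution of the finite clusters to $\rho_{\rm O}(\infty)$ is
\begin{equation}
F(y,\ri)=\sum_{\Cl\ni0,\ |\Cl|<\infty}
(1-\ri)^{|\Cl|}\ri^{|\partial\Cl|}f_\Cl(y),
\end{equation}
which is continuous in $y$ by dominated convergence.

(i) By (P1), every site freezes and $\rho_{\rm O}(\infty)=F$. On $[\rho_*,1]$
the cluster probabilities add up to the continuous function $1-\ri$. By Dini's
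theorem their sum converges uniformly, so $F$ is jointly continuous.

(ii) The first statement is Theorem~\ref{th:poison}. A site that changes
infinitely often takes part in infinitely many reactions. Suppose then that, for
every $y$, all sites freeze almost surely. No site can freeze in the vacant
state, because a later CO attempt would change it or one of its neighbors. So
the infinite cluster, which is unique by (P2), ends in a single species. The
event that this species is O is a translation-invariant function of independent,
identically distributed variables attached to the sites. Its probability
$\chi(y)$ is therefore $0$ or $1$, and
\begin{equation}
\rho_{\rm O}(\infty)=F(y,\ri)+P_\infty\,\chi(y).
\end{equation}
Since $\chi=1$ for $y<1/5$ and $\chi=0$ for $y>2/3$, there is a discontinuity of
size $P_\infty$ in $[1/5,2/3]$.

(iii) Let $n=\lceil v_{\max}t\rceil$. Inside $Q=[0,5n]\times[0,n]$, consider the
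squares $Q_1=[0,n]^2$ and $Q_2=[4n,5n]\times[0,n]$. Let $E_i$ be the event that,
at time $t$, a path of O atoms crosses $Q_i$ from top to bottom. By (F1),
$\Pb(E_1)$ is a uniform limit of finite-volume probabilities, so it is
continuous in $y$.

Take $y=1/10$ or $y=9/10$. By Theorem~\ref{th:poison}, outside an event of
probability $Cn^2(e^{-ct}+e^{-cn})$, every site of $Q_1$ whose cluster has at
least $n$ sites holds A at time $t$. Together with (P3), this shows that
$\Pb(E_1)\to1$ at $y=1/10$ and $\Pb(E_1)\to0$ at $y=9/10$. For large $t$ we may
thus choose $y=y(t)$ with $\Pb(E_1)=\Pb(E_2)=1/2$. By (F1) the two events are
independent up to an error $Cn^2e^{-n}$, so $\Pb(E_1\setminus E_2)\to1/4$.

Suppose that $E_1\setminus E_2$ occurs. Suppose also that $Q$ has $c_2n$
disjoint active crossings from left to right, and that $Q_2$ has $c_2n$ disjoint
active crossings from top to bottom. If $Q$ had fewer than $c_2n$ vacancies, one
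crossing of each family would be free of them. The horizontal one meets the O
crossing of $Q_1$, so it consists of O. It also meets the vertical one, which
must then consist of O, contradicting the failure of $E_2$. By (P3), it follows
that
\[
(5n+1)(n+1)\,\rho_{\rm V}(t)\ge\big[\tfrac14-o(1)\big]c_2n
\]
at $y=y(t)$, which proves the claim.
\end{proof}

The relevant threshold is thus the one at which the active sites cease to
percolate, and not the one at which the inert sites begin to do so. In
particular, the points listed in Ref.~\cite{fs} at $\ri=0.5$ and $\ri=0.6$ are
not transition points in the above sense.

We now turn to the third question and to the seed start. Let $P_s(t)$ be the
probability that a vacancy exists at time $t$, let $N(t)$ be the mean number of
vacancies, and let $P_{\rm V}(x)$ be the probability that the site $x$ is ever
vacant. All three are averaged over the inert sites. We compare them with purely
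geometric quantities of the cluster $\Cl$ of the origin, which is empty if the
origin is inert:
\begin{equation}
\pi(r)=\Pb\big(d(0,x)\ge r\text{ for some }x\in\Cl\big),\qquad
M(r)=\E|\Lambda_r(0)| .
\end{equation}

\begin{theorem}
\label{th:line}
If $y<1/(q+1)$, then $P_s(\infty)=0$ for every $\ri$. If $y>2/3$, there are
$c,C>0$, independent of $\ri$, such that for all $\ri\in[0,1]$, all sites $x$,
and all $t\ge2$,
\begin{align}
cP_\infty&\le P_s(\infty)\le P_\infty,\label{eq:s1}\\
c\,\Pb(x\in\Cl)&\le P_{\rm V}(x)\le\Pb(x\in\Cl),\label{eq:s2}\\
c\,\pi(Ct)&\le P_s(t)\le\pi(ct)+Ce^{-ct},\label{eq:s3}\\
cM(ct)&\le\int_0^tN(s)\,ds\le CM(Ct).\label{eq:s4}
\end{align}
\end{theorem}

\begin{proof}
We fix the inert sites, with the origin active, and average over them at the
end. For the weights $w_u=\min\{1,e^{-\varepsilon[d(0,u)-r]}\}$,
Lemma~\ref{lem:drift}(a) gives
\begin{equation}
c_1\int_0^t\E N_w(s)\,ds\le\E\,[H_w(0)-H_w(t)],
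\label{eq:dynkin}
\end{equation}
and $N_w$ increases to the number of vacancies as $r\to\infty$.

If $y<1/(q+1)$, then $H_w(0)=a$. The mean time during which a vacancy exists is
therefore at most $a/c_1$, and $P_s(\infty)=0$.

Let $y>2/3$. The right side of Eq.~(\ref{eq:dynkin}) is at most the mean number
of sites that have changed by time $t$. By (F2) and Eq.~(\ref{eq:K}), this is at
most $|\Lambda_{v_{\max}t}(0)|+C$. Since the ball contains the origin, the upper
bound in Eq.~(\ref{eq:s4}) follows.

The upper bounds in Eqs.~(\ref{eq:s1}) and (\ref{eq:s2}) hold because vacancies
never leave $\Cl$ and finite clusters are absorbed. For Eq.~(\ref{eq:s3}),
suppose that $\Cl\subset\Lambda_{vt/4}(0)$ and that $T+1\le t/2$ in
Proposition~\ref{prop:restart}. In case (a), $\Cl$ is filled with O at time $t$.
In case (b), it is filled with CO, because its diameter is at most $vt/2$. Hence
$P_s(t)\le\pi(vt/4)+Ce^{-ct}$.

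For the lower bounds, let $S$ be the event that the origin ignites with $T=0$.
Its probability is at least $p_1$, whatever the cluster. On $S$, every site of
$\Cl$ ends in CO and so has been vacant, which gives Eq.~(\ref{eq:s2}). Also on
$S$, the ball $\Lambda_{vt/2}(0)$ is filled with CO at time $t\ge2$, and this
requires at least one CO event at each of its sites. The mean number of CO
events up to time $t$ is $y\int_0^tN(s)\,ds$, which gives Eq.~(\ref{eq:s4}).

Finally, take $C$ so large that, by (F2), no site at distance at least $Ct$ has
changed by time $t$, except with probability $p_1/2$. If $\Cl$ contains such a
site, then with probability at least $p_1/2$ that site holds O at time $t$ while
the origin holds CO. There is then a vacancy between them. This proves the lower
bound in Eq.~(\ref{eq:s3}), and letting $t\to\infty$ proves that in
Eq.~(\ref{eq:s1}).
\end{proof}

A seed dies for every $y$ when $\ri\ge\rho_*$. For every $\ri<\rho_*$, it dies
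when $y<1/5$ and survives with positive probability when $y>2/3$. So the
spreading threshold in $y$, which is the transition out of the O-poisoned state,
also exists exactly up to $\rho_*$. For $y>2/3$, the boundary of the spreading
region is precisely the segment $\ri=\rho_*$.

The constants in Theorem~\ref{th:line} do not depend on $\ri$. Each exponent
defined through the quantities in Eqs.~(\ref{eq:s1})--(\ref{eq:s4}) is therefore
equal to its percolation counterpart, whenever the latter exists. On the
triangular lattice, where $\rho_*=1/2$, the results of Smirnov and Werner
\cite{sw} give, for every $y>2/3$,
\begin{align}
P_s(\infty)&=(\rho_*-\ri)^{5/36+o(1)} &&(\ri\uparrow\rho_*),\\
P_{\rm V}(x)&=|x|^{-5/24+o(1)} &&(\ri=\rho_*),\\
\textstyle\sum_xP_{\rm V}(x)&=(\ri-\rho_*)^{-43/18+o(1)} &&(\ri\downarrow\rho_*),\\
\xi_\perp&=(\ri-\rho_*)^{-4/3+o(1)} &&(\ri\downarrow\rho_*),
\end{align}
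where $\xi_\perp^2=\sum_x|x|^2P_{\rm V}(x)/\sum_xP_{\rm V}(x)$. On the square
lattice, these values rely on the universality of ordinary percolation, and on
no assumption about the ZGB model.

Equations~(\ref{eq:s3}) and (\ref{eq:s4}) show that time scales as the chemical
distance, which is the defining property of dynamical percolation
\cite{grassberger}. At $\rho_*$ the chemical distance grows as the Euclidean one
raised to the power $d_{\min}$. This exponent is known to exist on the
triangular lattice \cite{dmmy}, and its numerical value is $1.13077(2)$
\cite{zhou}. We define $\delta$ and $\theta$ by $P_s(t)\sim t^{-\delta}$ and
$\int_0^tN(s)\,ds\sim t^{1+\theta}$. The standard scaling laws of percolation
then give Table~\ref{tab:exp}.

\begin{table}[ht]
\caption{Exponents on the line $\ri=\rho_*$, $y>2/3$. The reduction to
percolation is Theorem~\ref{th:line}. The last four entries use, in addition,
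the usual scaling of the chemical distance, which we do not prove here.}
\label{tab:exp}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$\beta$ & $\nu_\perp$ & $z$ & $\nu_\parallel$ & $\delta$ & $\theta$\\ \hline
$5/36$ & $4/3$ & $d_{\min}$ & $4d_{\min}/3$ & $5/(48d_{\min})$ &
$43/(24d_{\min})-1$\\ \hline
$0.1389$ & $1.3333$ & $1.1308$ & $1.5077$ & $0.0921$ & $0.5845$\\
\hline\hline
\end{tabular}
\end{table}

These values are far from those of directed percolation. The dynamics also
differs from the logarithmic one of the diluted contact process \cite{lv},
because here the activity lives only at the front. Theorem~\ref{th:poison}
explains why this line does not appear in the maps of Ref.~\cite{fs}. Those maps
use the empty start, for which, on this line, the vacancies decay exponentially
and the final coverages are analytic.

We close with a remark on the line 1A. It was located in Ref.~\cite{fs} by
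fitting a power law to the decay of the CO density. An active site with four
inert neighbors can only receive CO, so that for every $y$
\begin{equation}
\rho_{\rm CO}(t)\ge(1-\ri)\,\ri^4\,(1-e^{-yt}).
\end{equation}
At the densities $0.25$, $0.30$, and $0.35$, for which exponents of this line
were reported, the bound tends to a limit above $2.9\times10^{-3}$. A power-law
decay of $\rho_{\rm CO}$ is thus necessarily transient when $0<\ri<1$, and it
cannot by itself establish criticality. Theorem~\ref{th:end} excludes the part
of the line with $\ri\ge\rho_*$. Our results do not decide whether the infinite
cluster has a singularity near the remaining part.

\section{Conclusions}
\label{sec:conclusions}

In this work, we proved that the phase transitions of the ZGB model with inert
sites extend exactly up to the density $\rho_*=1-p_c\simeq0.4073$. At every
smaller density there is a transition in the interval $1/5\le y\le2/3$, and the
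slowest relaxation is no faster than $1/t$. Outside this interval, poisoning is
exponentially fast for every arrangement of the inert sites, and the final
coverages are analytic. We also proved that the segment $\ri=\rho_*$, $y>2/3$ is
a critical line for spreading, and we reduced its exponents to those of
dynamical percolation.

The bounds $1/5$ and $2/3$ are not expected to be sharp. We have not shown that
the reactive window has a positive width, and we have not determined the order
of the transitions or their exponents inside this interval. The point at which
the spreading threshold meets the percolation line also remains to be located.

\begin{thebibliography}{99}
\bibitem{zgb} R. M. Ziff, E. Gulari, and Y. Barshad, Phys. Rev. Lett.
\textbf{56}, 2553 (1986).
\bibitem{albano} E. V. Albano, Phys. Rev. B \textbf{42}, 10818 (1990).
\bibitem{hovi} J.-P. Hovi, J. Vaari, H.-P. Kaukonen, and R. M. Nieminen,
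Comput. Mater. Sci. \textbf{1}, 33 (1992).
\bibitem{lorenz} C. D. Lorenz, R. Haghgooie, C. Kennebrew, and R. M. Ziff,
Surf. Sci. \textbf{517}, 75 (2002).
\bibitem{hf} G. L. Hoenicke and W. Figueiredo, Phys. Rev. E \textbf{62}, 6216
(2000).
\bibitem{haf} G. L. Hoenicke, M. F. de Andrade, and W. Figueiredo, J. Chem.
Phys. \textbf{141}, 074709 (2014).
\bibitem{fs} H. A. Fernandes and R. da Silva, \textit{Mapping the phase
transitions of the ZGB model with inert sites via nonequilibrium refinement
methods}, arXiv:1812.09944.
\bibitem{gs} E. Grannan and G. Swindle, J. Stat. Phys. \textbf{61}, 1085 (1990).
\bibitem{ds} R. Durrett and G. Swindle, Probab. Theory Relat. Fields
\textbf{98}, 489 (1994).
\bibitem{ss} J. E. Steif and A. Sudbury, Electron. Commun. Probab. \textbf{11},
168 (2006).
\bibitem{lv} M. Y. Lee and T. Vojta, \textit{Absorbing-state phase transitions
on percolating lattices}, arXiv:0901.1995.
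\bibitem{dsh} S. R. Dahmen, L. Sittler, and H. Hinrichsen, \textit{Multicritical
behavior of the diluted contact process}, arXiv:cond-mat/0610505.
\bibitem{bcvv} F. Bianco, S. Chibbaro, D. Vergni, and A. Vulpiani,
\textit{Reaction spreading on percolating clusters}, arXiv:1306.6781.
\bibitem{grassberger} P. Grassberger, Math. Biosci. \textbf{63}, 157 (1983).
\bibitem{durrett} R. Durrett, Ann. Probab. \textbf{12}, 999 (1984).
\bibitem{nz} M. E. J. Newman and R. M. Ziff, Phys. Rev. Lett. \textbf{85}, 4104
(2000).
\bibitem{russo} L. Russo, Z. Wahrsch. Verw. Gebiete \textbf{56}, 229 (1981).
\bibitem{kesten} H. Kesten, \textit{Percolation Theory for Mathematicians}
(Birkh\"auser, Boston, 1982).
\bibitem{bk} R. M. Burton and M. Keane, Commun. Math. Phys. \textbf{121}, 501
(1989).
\bibitem{sw} S. Smirnov and W. Werner, Math. Res. Lett. \textbf{8}, 729 (2001).
\bibitem{dmmy} I. Dankovi\'c, M. Markering, J. Miller, and Y. Yuan, \textit{The
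scaling limit of random walk and the intrinsic metric on planar critical
percolation}, arXiv:2604.14122.
\bibitem{zhou} Z. Zhou, J. Yang, Y. Deng, and R. M. Ziff, Phys. Rev. E
\textbf{86}, 061101 (2012).
\end{thebibliography}

\end{document}
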